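\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}

\begin{document}
\title[An elementary proof of unimodality]{An elementary proof of unimodality for Hamiltonian circle actions in dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the circle act on a closed symplectic $8$-manifold $M$, and suppose that the action is Hamiltonian and has finitely many fixed points. We give a short proof of the theorem of Cho and Kim that $b_0(M)\le b_2(M)\le b_4(M)$. It is a dimension count in ordinary cohomology, based on the Gysin sequence and the weak Morse inequalities. It needs no localization theorem and no signature formula.
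\end{abstract}

\maketitle

\section{Introduction}

On a closed K\"ahler manifold, multiplication by the K\"ahler class is injective below the middle degree, so the even Betti numbers do not decrease up to that degree. Tolman asked whether a Hamiltonian circle action can take the place of the K\"ahler structure \cite[Problem 4.3]{JHKLM}.

\begin{conjecture}\label{conj}
If a closed symplectic manifold carries a Hamiltonian circle action whose fixed points are isolated, then its even Betti numbers form a unimodal sequence.
\end{conjecture}

Y. Cho and M. K. Kim \cite{CK} settled the first non-trivial case, and the purpose of this note is to give a simpler proof of their result.

\begin{theorem}[\cite{CK}]\label{main}
Suppose that a closed symplectic $8$-manifold $(M,\omega)$ carries a Hamiltonian circle action whose fixed points are all isolated. Then
$$b_0(M)\le b_2(M)\le b_4(M).$$
\end{theorem}

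We know of two earlier approaches. The proof in \cite{CK} applies the Atiyah--Bott--Berline--Vergne localization theorem to a class built from the equivariant symplectic class and the canonical classes of McDuff and Tolman. Cho's extensions \cite{Ch1,Ch2}, the second of which settles dimension ten, also rest on localization and equivariant Morse theory. The other approach, found in more general settings in Lindsay \cite[Section 5]{Li} and Li--Ren \cite[Section 7]{LR}, goes through the signature formula
\begin{equation}\label{JR}
\sigma(M)=\sum_j(-1)^jb_{2j}(M)
\end{equation}
of Jones and Rawnsley \cite{JR}. For connected $M$ of dimension eight, \eqref{JR} says that the intersection form has exactly $b_2(M)-1$ negative squares, and $[\omega]^2$ supplies a positive one. Here the whole difficulty lies in \eqref{JR}, which is deduced in \cite{JR} from the Atiyah--Bott fixed point theorem. The fixed point formula for the signature also has proofs by bordism and cut-and-paste methods \cite{HT,KR}.

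Our proof constructs the $b_2(M)-1$ negative directions directly. The fixed points of index $2$ and $6$ give disjoint sections, of negative self-intersection, of an $M$-bundle over $\CP^4$. After at most $b_6(M)+1$ linear conditions are imposed, a combination of these sections yields a class in $H^4(M)$ with the same square. Thus we never have to describe a general class in terms of the fixed points, and this is why localization, Kirwan injectivity and canonical classes drop out. We use no index theory or bordism, nor even the perfection of the moment map.

Several ingredients are borrowed. The sign of the product of the weights at the points of index $2$ and $6$ is also the key to \cite{CK}, and the final use of $[\omega]^2$ is the one made in the signature approach. The bundle is the usual finite approximation to the Borel construction, and the classes of its sections correspond to the equivariant Poincar\'e duals of the fixed points \cite{AB}. What we believe to be new is the dimension count that replaces the fixed point formulas.

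\section{A bundle over projective space}

Cohomology has real coefficients throughout. We begin by recalling two textbook facts \cite[\S\S 6, 12, 14]{BT}.
\begin{enumerate}
\item[(a)] Let $S\subset E$ be closed oriented manifolds of even dimension. The Poincar\'e dual $\tau$ of $S$ satisfies $\int_E\tau\gamma=\int_S\gamma|_S$ for all $\gamma\in H^*(E)$. It restricts to zero on $E\setminus S$, and to the Euler class of the normal bundle on $S$.
\item[(b)] (Gysin sequence) If $P\to E$ is a principal circle bundle with Euler class $e$, then $H^{k-2}(E)\xrightarrow{\ e\ }H^k(E)\to H^k(P)$ is exact for every $k$.
\end{enumerate}

Let $(M,\omega)$ be as in Theorem \ref{main}, connected and oriented by $\omega^4$. At a fixed point $p$, choose an invariant complex structure on $T_pM$ compatible with $\omega$. Then $T_pM$ is identified with the standard symplectic $\C^4$, on which $t\in S^1$ acts by $\operatorname{diag}(t^{w_1},\dots,t^{w_4})$. The \textit{weights} $w_j$ are non-zero because $p$ is isolated. Put $e_p=w_1w_2w_3w_4$.

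Let $S^1$ act on $S^9\subset\C^5$ by scalar multiplication and on $M\times S^9$ diagonally. The latter action is free, so
$$E=(M\times S^9)/S^1$$
is a closed $16$-manifold. It is a bundle $\pi:E\to\CP^4$ with fiber $M$, and we orient it by the fiber and the base. Let $h\in H^2(\CP^4)$ be the hyperplane class and let $u=\pi^*h$. Each fixed point $p$ gives a section $S_p=(\{p\}\times S^9)/S^1\cong\CP^4$, whose Poincar\'e dual we denote by $\tau_p\in H^8(E)$.

\begin{proposition}\label{sections}
We have $\int_E\tau_p^2=e_p$, and $\int_E\tau_p\tau_q=0$ for $p\ne q$.
\end{proposition}

\begin{proof}
The normal bundle of $S_p$ is $(T_pM\times S^9)/S^1=\bigoplus_j\mathcal O(w_j)$, whose Euler class is $e_ph^4$. The sections $S_p$ are pairwise disjoint. Both claims now follow from (a).
\end{proof}

\begin{proposition}\label{fiber}
The subspace $u^2H^4(E)$ has codimension at most $b_6(M)+1$ in $H^8(E)$. If $a|_M$ denotes the restriction of $a\in H^4(E)$ to a fiber, then
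\begin{equation}\label{square}
\int_E(u^2a)^2=\int_M(a|_M)^2.
\end{equation}
\end{proposition}

\begin{proof}
The circle bundle $M\times S^9\to E$ is the pull-back of the Hopf bundle under $\pi$, so its Euler class is $-u$. Also $H^k(M\times S^9)\cong H^k(M)$ for $k\le 8$. By (b), the codimension of $uH^6(E)$ in $H^8(E)$ is at most $b_8(M)=1$. Likewise, the codimension of $uH^4(E)$ in $H^6(E)$, and hence that of $u^2H^4(E)$ in $uH^6(E)$, is at most $b_6(M)$. This proves the first claim. Since $h^4$ is Poincar\'e dual to a point, $u^4$ is Poincar\'e dual to a fiber, which gives \eqref{square}.
\end{proof}

\section{Main theorem}

Let $X$ be the vector field generating the action and let $H$ be a moment map, so that $\iota_X\omega=-dH$. The critical points of $H$ are the fixed points. Linearizing this equation at a fixed point $p$ shows that the Hessian of $H$ there is $\sum_jw_j|z_j|^2$. Hence $H$ is a Morse function whose index at $p$ is twice the number of negative weights, an observation that goes back to Frankel \cite{Fr}. In particular, $e_p<0$ when $p$ has index $2$ or $6$. By the weak Morse inequalities \cite[\S 5]{Mi}, at least $b_k(M)$ fixed points have index $k$.

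\begin{proof}[Proof of Theorem \ref{main}]
The circle preserves each component of $M$, so we may assume that $M$ is connected. Write $b_k=b_k(M)$. Since $\int_M\omega^4>0$, we have $[\omega]\neq0$ and $b_0=1\le b_2$.

Let $N\subset H^8(E)$ be spanned by the classes $\tau_p$ with $p$ of index $2$ or $6$. By Proposition \ref{sections}, these classes are pairwise orthogonal and have negative squares. So $N$ is negative definite and $\dim N\ge b_2+b_6$. By Proposition \ref{fiber},
$$\dim\bigl(N\cap u^2H^4(E)\bigr)\ \ge\ (b_2+b_6)-(b_6+1)\ =\ b_2-1.$$
Choose a subspace $A\subset H^4(E)$ which multiplication by $u^2$ maps isomorphically onto this intersection. For every non-zero $a\in A$, equation \eqref{square} gives
$$\int_M(a|_M)^2=\int_E(u^2a)^2<0.$$
Hence restriction to the fiber embeds $A$ in $H^4(M)$, and the image does not contain $[\omega]^2$, whose square is positive. Therefore $b_4\ge\dim A+1\ge b_2$.
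\end{proof}

\begin{remark}
The same count also proves \eqref{JR}. Let $\dim M=4m$, replace $S^9$ by $S^{4m+1}$, and replace $u^2H^4(E)$ by $u^mH^{2m}(E)$. This subspace of $H^{4m}(E)$ has codimension at most $c=\sum_{j>m}b_{2j}$. Let $b^\pm$ be the numbers of positive and negative squares of the intersection form of $M$. Using the fixed points of each sign in turn, we get
$$b^+\ge\sum_jb_{4j}-c,\qquad b^-\ge\sum_jb_{4j+2}-c.$$
By Poincar\'e duality the right-hand sides add up to $b_{2m}=b^++b^-$. So both are equalities, and their difference is \eqref{JR}.
\end{remark}

\end{document}
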